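\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title{On zeros of forms in many variables whose coordinates are Piatetski-Shapiro numbers of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c>1$ be any non-integer and let $k\geq 2$. We prove that a nonsingular integral form of degree $k$ in sufficiently many variables has a zero $(\fl{n_1^c},\ldots,\fl{n_s^c})$ with $n_i\in\N$ if and only if it has a zero in positive real numbers, and that the number of such zeros obeys the Hardy--Littlewood formula. The formula extends to systems of forms and to a large class of functions from Hardy fields. The main step is a Weyl inequality along these sequences which is uniform over all polynomials of a given degree.
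\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}
\begin{minipage}{0.62\textwidth}\small
\textit{``Every integer is a cube or is composed of two, three, \ldots, or nine cubes; it is also a fourth power or is composed of two, three, and so on up to nineteen of them; and so forth.''}

\hfill E.~Waring (translated from the Latin)
\end{minipage}
\end{flushright}

Hardy and Littlewood gave an asymptotic formula for the number of representations in Waring's problem, and Birch \cite{Birch} carried their method from sums of powers to general forms. He showed that if $F$ is a nonsingular integral form of degree $k$ in $s>(k-1)2^k$ variables, then
\begin{equation}\label{eq:birch}
\big|\{x\in\{1,\ldots,P\}^s: F(x)=0\}\big|=(\mathfrak S\,\mathfrak J+o(1))\,P^{s-k},
\end{equation}
where $\mathfrak S$ and $\mathfrak J$ measure the densities of $p$-adic and of real zeros. See also Schmidt \cite{Schmidt}. Versions of \eqref{eq:birch} with restricted variables have been obtained for primes by Cook and Magyar \cite{CM}, and friable coordinates are studied in \cite{Wang}.

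We are concerned with variables of the shape $\fl{n^c}$, where $c>1$ is not an integer. Only about $P^{1/c}$ of these \emph{Piatetski-Shapiro numbers} lie below $P$. Linear problems in such variables can be handled for every $c$ (see \cite{Des,AZ}, and \cite{CKW,Mad} for more general functions). In higher degree the known results concern exponents close to $1$. Akbal and G\"ulo\u{g}lu \cite{AG} treated sums of $k$-th powers, by means of an exponential sum estimate which requires $c<4/3$ for $k=2$ and $c<16/15$ for $k=3$, in a range that shrinks to $1$ as $k$ grows. The same restriction is present in the recent work of T\'afula \cite{Taf}. It arises because one sums over all integers up to $P$ and detects the sparse set by a Fourier expansion, so that the saving has to exceed $P^{1-1/c}$.

Our aim is to obtain the analogue of \eqref{eq:birch} for every exponent, and for forms which need not be diagonal.

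\begin{Theorem}\label{thm:A}
Let $c>1$ be a non-integer and let $k\geq2$. There is $s_0=s_0(c,k)$ such that for every nonsingular form $F\in\Z[x_1,\ldots,x_s]$ of degree $k$ with $s\geq s_0$,
$$
\big|\{n\in\{1,\ldots,N\}^s: F(\fl{n_1^c},\ldots,\fl{n_s^c})=0\}\big|=(C_F+o(1))\,N^{s-ck}.
$$
The constant $C_F$ is a product of local densities, and it is positive if $F$ has a zero in $(0,\infty)^s$.
\end{Theorem}

The natural setting for the proof is that of \emph{Hardy fields}, that is, fields of germs at $+\infty$ of real functions which are closed under differentiation (see \cite{Bosh}). Every element of a Hardy field is eventually monotone and has a limit in $[-\infty,\infty]$, and every Hardy field can be enlarged to contain $\R$ and the function $t$. We write $u\succ v$ if $u(t)/v(t)\to\infty$. Let $f:[1,\infty)\to(0,\infty)$ be an increasing function whose germ lies in a Hardy field. We use two conditions on $f$:
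\begin{itemize}
\item[(A)] $t\ll f(t)\ll t^j$ for some $j\in\N$;
\item[(B)] there is $\kappa\in(0,1)$ such that $|f(t)-p(t)|\succ t^\kappa$ for every $p\in\R[t]$.
\end{itemize}
They hold, for instance, for $t^c$ with $c>1$ and $c\notin\N$, for $t\log(2t)$, for $t^2+\sqrt t$, for $\pi t^7+t^{\sqrt2}$ and for $\log\Gamma(t+2)$. Some condition like (B) is needed below, as the function $2t$ shows.

The \emph{Schmidt rank} $\rk(F)$ of a rational form $F$ is the least $\rho$ such that $F=A_1B_1+\cdots+A_\rho B_\rho$ with rational forms $A_i,B_i$ of positive degree. The rank of a system $F=(F_1,\ldots,F_r)$ of forms of equal degree is the least rank of a nontrivial rational combination of its members. Put $e(x)=e^{2\pi i x}$ and $N_f(P)=|\{n\in\N:f(n)\leq P\}|$. Theorem~\ref{thm:A} is a special case of the following result.

\begin{Theorem}\label{thm:B}
Let $k\geq 2$ and $r\geq1$, and let $\mathcal F$ be a finite set of functions satisfying {\rm(A)} and {\rm(B)}. There is $\rho_0=\rho_0(\mathcal F,k,r)$ with the following property. Let $F$ be a system of $r$ integral forms of degree $k$ in $s$ variables with $\rk(F)\geq\rho_0$. Let $f_1,\ldots,f_s\in\mathcal F$, and put $N_i=N_{f_i}(P)$ and $c_i=\lim\log f_i(t)/\log t$. Then, as the integer $P$ tends to infinity, the number of solutions of
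$$
F(\fl{f_1(n_1)},\ldots,\fl{f_s(n_s)})=u,\qquad 1\leq n_i\leq N_i,
$$
is
$$
\big(\mathfrak S(u)\,\mathfrak J(u/P^k)+o(1)\big)\frac{N_1\cdots N_s}{P^{rk}},
$$
uniformly in $u\in\Z^r$. Here
\begin{align*}
\mathfrak S(u)&=\sum_{q\geq1}\ \sum_{\substack{a\in(\Z/q\Z)^r\\ \gcd(a,q)=1}}S(q,a)\,e(-a\cdot u/q),&
S(q,a)&=q^{-s}\sum_{x\in(\Z/q\Z)^s}e(a\cdot F(x)/q),\\
\mathfrak J(z)&=\int_{\R^r}I(\theta)\,e(-\theta\cdot z)\,d\theta,&
I(\theta)&=\int_{[0,1]^s}e\big(\theta\cdot F(x_1^{c_1},\ldots,x_s^{c_s})\big)\,dx,
\end{align*}
and both $\mathfrak S$ and $\mathfrak J$ converge absolutely. One has $\mathfrak S(u)>0$ if $F(x)=u$ has a nonsingular solution in $\Z_p^s$ for every prime $p$, and $\mathfrak J(z)>0$ if $F(x)=z$ has a nonsingular solution in $(0,1)^s$.
\end{Theorem}

We do not give explicit values for $s_0$ and $\rho_0$. For sums of powers with $c$ near $1$, the results of \cite{AG} are more precise in this respect.

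The proof rests on an estimate in one variable. Let $\|x\|$ be the distance from $x$ to $\Z$. For a real polynomial $Q(x)=\alpha_1x+\cdots+\alpha_kx^k$, define its \emph{height} at scale $P$ by
$$
\hgt(Q)=\min_{q\in\N}\ \max\big(q,\ P\|q\alpha_1\|,\ \ldots,\ P^k\|q\alpha_k\|\big).
$$

\begin{Theorem}\label{thm:C}
Let $f$ satisfy {\rm(A)} and {\rm(B)} and let $k\in\N$. There is $\delta\in(0,1)$ such that for all large $P$, with $N=N_f(P)$, and for all $Q$ as above,
$$
\Big|\frac1N\sum_{n\leq N}e\big(Q(\fl{f(n)})\big)\Big|\ll_{f,k}\hgt(Q)^{-\delta}.
$$
\end{Theorem}

For a fixed polynomial $Q$, qualitative results of this kind are contained in work of Frantzikinakis \cite{Fra}. From there we take the idea of applying the quantitative equidistribution theorem of Green and Tao \cite{GT} to Taylor polynomials of $f$ on short intervals. To locate all coefficients of $Q$ to full precision we apply that theorem $k$ times, on nilmanifolds of decreasing step, and gain a factor $P$ each time.

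The passage to many variables uses regularization in the manner of \cite{Schmidt,CM}. It also follows the strategy which Gowers and Karam \cite{GK} introduced for restricted variables in $\mathbb F_p$: monomials are sorted by the number of distinct variables in them, and a theorem of Karam \cite{Karam} supplies disjoint blocks of variables. The way we use H\"older's inequality goes back to Vinogradov.

The paper is arranged as follows. Section~\ref{sec:hardy} contains the required facts on derivatives of functions from a Hardy field, and Section~\ref{sec:GT} recalls the theorem of Green and Tao. Theorem~\ref{thm:C} is proved in Section~\ref{sec:weyl}. Section~\ref{sec:rank} deals with ranks of tensors, and Section~\ref{sec:many} with exponential sums in many variables. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some questions.

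\section{Derivatives of polynomials in a Hardy field function}\label{sec:hardy}

For a nonzero element $u$ of a Hardy field, let $\iota(u)=\lim tu'(t)/u(t)\in[-\infty,\infty]$. Integration shows that $\log|u(t)|/\log t\to\iota(u)$. In Sections~\ref{sec:hardy}--\ref{sec:weyl} we fix $k$ and a function $f$ satisfying (A) and (B), and we put
$$
c=\iota(f)\in[1,\infty),\qquad d=\fl{c}.
$$
Comparisons of derivatives similar to the next lemma appear in \cite[Section 2]{Fra} and \cite[Section 2]{BR}.

\begin{Lemma}\label{lem:index}
{\rm(a)} If $\iota=\iota(u)$ is finite, then $t^mu^{(m)}(t)/u(t)\to\iota(\iota-1)\cdots(\iota-m+1)$ for every $m$. Moreover $u(Nx)/u(N)\to x^\iota$ as $N\to\infty$, together with each derivative in $x$, uniformly on compact subsets of $(0,\infty)$.

{\rm(b)} For every $i\geq1$ the germ $f^{(i)}$ is nonzero and $\kappa-i\leq\iota(f^{(i)})\leq c-i$.
\end{Lemma}

\begin{proof}
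(a) Let $w_m=t^mu^{(m)}/u$, so that $w_{m+1}=tw_m'+(w_1-m)w_m$. If $w_m$ has a finite limit, then the limit of $tw_m'$, which exists, must be $0$. The first claim follows by induction. The convergence of $u(Nx)/u(N)$ follows by integrating $u'/u$, and that of the derivatives then follows from the first claim.

(b) The upper bound follows from (a). If the remaining assertions failed, then $f^{(i)}(t)\ll t^{\kappa'-i}$ for some $0<\kappa'<\kappa$. Integrate $i-1$ times from $\infty$ and once from a fixed point. This gives a function of size $O(t^{\kappa'})$ which differs from $f$ by a polynomial, contrary to (B).
\end{proof}

In the rest of this section $N$ runs through a sequence tending to infinity, and coefficients and sets may depend on $N$. We write $x\lesssim y$ for $|x|\leq N^{o(1)}y$. A set of integers in $(N/2,N]$ is \emph{large} if it has $N^{1-o(1)}$ elements. Bounds on such a set are understood to be uniform.

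\begin{Lemma}\label{lem:remez}
Let $u_1,\ldots,u_k$ be fixed elements of a Hardy field with distinct finite values $\iota(u_l)$, and let $b_l\in\R$. Suppose that for each $n$ in a large set there is $\xi_n=n+O(1)$ with $|\sum_l b_lu_l(\xi_n)|\leq\lambda$. Then $b_lu_l(N)\lesssim\lambda$ for all $l$.
\end{Lemma}

\begin{proof}
Normalize so that $\max_l|b_lu_l(N)|=1$, and let $\varphi(x)=\sum_l b_lu_l(Nx)$ on $[1/4,2]$. The Wronskian of the powers $x^{\iota(u_l)}$ does not vanish there. So by Lemma~\ref{lem:index}(a) we have $\max_{m<k}|\varphi^{(m)}(x)|\gg1$ at every point, while the derivatives of order at most $k$ are bounded. Hence $[1/4,2]$ splits into $O(1)$ intervals, on each of which $|\varphi^{(m)}|\gg1$ for a single $m<k$. One of these intervals contains $m+1$ points $\xi_n/N$ whose mutual distances are at least $N^{-o(1)}$. The mean value theorem for divided differences gives $1\lesssim\lambda$.
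\end{proof}

Let $\Delta g(n)=g(n+1)-g(n)$.

\begin{Proposition}\label{prop:hardy}
Fix $0<\varepsilon<\kappa/(2d+2)$, and let $H=\fl{N^{1-\varepsilon}}$ and $P\asymp f(N)$. Let $g=\sum_{l=1}^kb_lf^l$ and $B=\max_l|b_l|P^l$. Suppose that $B\lesssim P$ and that
$$
\|\Delta^ig(n)\|\lesssim H^{-i}\qquad(i=d,\,d+1)
$$
for all $n$ in a large set. Then $B\lesssim N^{(d+1)\varepsilon}$.
\end{Proposition}

\begin{proof}
Let $i\in\{d,d+1\}$ and $u_l=(f^l)^{(i)}$. For $l\geq2$ we have $cl>i-1$, so Lemma~\ref{lem:index}(a) gives
\begin{equation}\label{eq:size}
|u_l(N)|\asymp P^lN^{-i}.
\end{equation}
This also holds for $l=1$, except when $c=d$ and $i=d+1$. In all cases Lemma~\ref{lem:index}(b) shows that the numbers $\iota(u_l)$ are finite and distinct.

We have $\Delta^ig(n)=g^{(i)}(\xi_n)\ll BN^{-i}$ for some $\xi_n\in[n,n+i]$. If $BN^{-i}\to0$, then $\|\Delta^ig(n)\|=|g^{(i)}(\xi_n)|$, and Lemma~\ref{lem:remez} gives
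\begin{equation}\label{eq:star}
b_lu_l(N)\lesssim H^{-i}\qquad(1\leq l\leq k).
\end{equation}
Since $B\lesssim N^c$, this applies with $i=d+1$. If $c\neq d$, we are done by \eqref{eq:size}.

If $c=d$, we obtain $b_lP^l\lesssim N^{(d+1)\varepsilon}$ for $l\geq2$, and $b_1\lesssim N^{(d+1)\varepsilon-\kappa}$ by Lemma~\ref{lem:index}(b). Hence $B\lesssim N^{d-\kappa/2}$. So \eqref{eq:star} also holds with $i=d$, and \eqref{eq:size} finishes the proof.
\end{proof}

\section{The theorem of Green and Tao and bracket polynomials}\label{sec:GT}

A sequence $(z_h)_{h=1}^H$ in a nilmanifold $G/\Gamma$ is \emph{$\sigma$-equidistributed} if
$|\frac1H\sum_h\Theta(z_h)-\int\Theta|\leq\sigma\|\Theta\|_{\rm Lip}$ for every Lipschitz function $\Theta$. A \emph{horizontal character} is a continuous homomorphism $G\to\R/\Z$ which vanishes on $\Gamma$.

\begin{Theorem}[{\cite[Theorem 2.9]{GT}}]\label{thm:GT}
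Fix a nilmanifold $G/\Gamma$ with $G$ connected and simply connected, a filtration of $G$, and a Mal'cev basis adapted to it. There is $C$ such that the following holds for $0<\sigma<1/2$. If $g$ is a polynomial sequence for this filtration and $(g(h)\Gamma)_{h=1}^H$ is not $\sigma$-equidistributed, then there is a nontrivial horizontal character $\chi$, with frequencies $O(\sigma^{-C})$, such that $\chi(g(h))=\sum_a\gamma_a\binom ha$ with $\|\gamma_a\|\ll\sigma^{-C}H^{-a}$ for all $a\geq1$.
\end{Theorem}

The conclusion implies $\|\Delta^i(\chi\circ g)(h)\|\ll\sigma^{-C}H^{-i}$ for $i\geq1$ and $1\leq h\leq H$. We apply the theorem to expressions involving the fractional part $\{x\}$, which can be realized on nilmanifolds as in \cite{BL}.

\begin{Lemma}\label{lem:bracket}
Let $j\geq0$ and $D\geq1$. There is $C=C(j,D)$ such that the following holds for all $M\geq2$, $H\in\N$ and real polynomials $p,w_0,\ldots,w_j$ of degree at most $D$.

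{\rm(a)} If $|\sum_{h=1}^He(p(h))|\geq H/M$, then there is an integer $0<m\ll M^C$ with $\|\Delta^i(mp)(h)\|\ll M^CH^{-i}$ for $i\geq1$ and $1\leq h\leq H$.

{\rm(b)} Let $\psi:[0,1]\to\mathbb C$ be $M$-Lipschitz with $|\psi|\leq1$. If
$$
\Big|\sum_{h=1}^H\psi(\{p(h)\})\,e\Big(\sum_{i=0}^jw_i(h)(-\{p(h)\})^i\Big)\Big|\geq\frac HM,
$$
then there are integers $m_1,m_2\ll M^C$, not both zero, with $\|\Delta^i(m_1p+m_2w_j)(h)\|\ll M^CH^{-i}$ for $i\geq1$ and $1\leq h\leq H$.
\end{Lemma}

\begin{proof}
Part (a) is the case $G=\R$ of Theorem~\ref{thm:GT}. For (b), let $G$ consist of the pairs $(x,W)$ with $x\in\R$ and $W\in\R[y]$ of degree at most $j$, with the law
$$
(x,W)(x',W')=\big(x+x',\ W(y)+W'(x+y)\big).
$$
This is a nilpotent group, and the pairs with $x\in\Z$ and $W\in\Z[y]$ form a cocompact lattice $\Gamma$. The commutator subgroup consists of the pairs $(0,W)$ with $\deg W<j$. So a horizontal character is an integer combination of $x$ and of the coefficient of $y^j$ in $W$.

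Let $g(h)=(p(h),\sum_iw_i(h)y^i)$. This is a product of sequences $a^{h^\nu}$ with $a\in G$ and $\nu\leq D$. It is therefore a polynomial sequence for the filtration whose $\nu$-th term, for $\nu\geq1$, is the $\lceil\nu/D\rceil$-th term of the lower central series.

Choose an $O(M)$-Lipschitz function $\omega:\R/\Z\to[0,1]$ which equals $1$ near $0$ and has integral at most $1/(2M)$. Put
$$
\Theta(x,W)=(1-\omega(x))\,\psi(\{x\})\,e\big(W(-\{x\})\big).
$$
Right multiplication by $(x',W')\in\Gamma$ changes $W(-\{x\})$ by the integer $W'(\fl x)$. So $\Theta$ and $\omega$ are functions on $G/\Gamma$, with Lipschitz norms $O(M)$. Also $\int\Theta=0$, since translation by a constant polynomial $w$ multiplies $\Theta$ by $e(w)$.

If $(g(h)\Gamma)$ is $\sigma$-equidistributed, the sum in (b) is thus at most $H(1/(2M)+O(\sigma M))$. Hence equidistribution fails for some $\sigma\asymp M^{-2}$, and Theorem~\ref{thm:GT} applies.
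\end{proof}

\section{Deriving Weyl's inequality along $\fl{f(n)}$}\label{sec:weyl}

We keep the notation $\lesssim$ and begin with two reductions.

First, suppose that a sum of terms of modulus one over an interval $I\subset[1,N]$ has size $N^{1-o(1)}$. Then the same is true over $I\cap(N'/2,N']$ for some $N'=N^{1-o(1)}$, and $f(N')=f(N)N^{-o(1)}$. So in statements which ignore factors $N^{o(1)}$ we may assume that $I\subset(N/2,N]$.

Second, fix $\varepsilon$ and $H$ as in Proposition~\ref{prop:hardy}. Apart from at most $H$ integers, $I$ is a disjoint union of \emph{windows} $\{n_0+1,\ldots,n_0+H\}$. By Lemma~\ref{lem:index}(a), the Taylor polynomial $p$ of $f$ at $n_0$, of a sufficiently large degree depending only on $f$ and $\varepsilon$, satisfies
\begin{equation}\label{eq:taylor}
|f(n_0+h)-p(h)|\leq N^{-d-2}\qquad(0\leq h\leq 2H).
\end{equation}
If the sum over $I$ has size $N^{1-o(1)}$, then the windows on which the sum has size at least $HN^{-o(1)}$ cover a large set.

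\begin{Lemma}\label{lem:disc}
There is $\eta\in(0,1)$ such that for all $q\leq N^\eta$ and all intervals $I\subset[1,N]$ and $J\subset[0,1)$,
$$
\big|\{n\in I:\{f(n)/q\}\in J\}\big|=|I|\,|J|+O(N^{1-\eta/2}).
$$
In particular, $\fl{f(n)}$ lies in a given class modulo $q$ for $|I|/q+O(N^{1-\eta/2})$ values $n\in I$.
\end{Lemma}

\begin{proof}
By the Erd\H os--Tur\'an inequality it is enough to find $\eta$ such that $|\sum_{n\in I}e(\xi f(n))|\leq N^{1-\eta}$ for large $N$ and $N^{-\eta}\leq|\xi|\leq N^\eta$. If there is no such $\eta$, then along a sequence of $N$ we have $|\xi|=N^{o(1)}$ and the sum has size $N^{1-o(1)}$.

Make the two reductions and apply Lemma~\ref{lem:bracket}(a) to $\xi p$ on each window with a large sum. By the pigeonhole principle and \eqref{eq:taylor}, there is a single integer $0<m\lesssim1$ such that $g=m\xi f$ satisfies the hypotheses of Proposition~\ref{prop:hardy}. Thus $\xi f(N)\lesssim N^{1/2}$, which contradicts (A).

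For the last assertion take $J=[a/q,(a+1)/q)$.
\end{proof}

\begin{Proposition}\label{prop:ladder}
Let $P\asymp f(N)$ and let $Q(x)=\sum_{l=1}^k\alpha_lx^l$ depend on $N$. If $|\sum_{n\leq N}e(Q(\fl{f(n)}))|\geq N^{1-o(1)}$, then $\hgt(Q)\lesssim1$.
\end{Proposition}

\begin{proof}
We may replace $[1,N]$ by an interval $I\subset(N/2,N]$. We prove the following statement by downward induction on $j$:
\begin{itemize}
\item[$(S_j)$] there is a positive integer $q\lesssim1$ with $\|q\alpha_l\|\lesssim P^{j-l}$ for all $l>j$.
\end{itemize}
The statement $(S_k)$ is empty and $(S_0)$ is our goal. Let $0\leq j<k$ and assume $(S_{j+1})$.

\emph{Removing the rational part.} For $l\geq j+2$, let $a_l$ be an integer nearest to $q\alpha_l$. The function $e(\sum_{l\geq j+2}a_lx^l/q)$ on $\Z$ is a combination of the $q$ characters $e(ax/q)$, with coefficients of modulus at most $1$. At the cost of a factor $q$ in the size of our sum, we may replace it by one of these characters. We may also reduce the coefficients modulo $1$. These changes do not affect $q\alpha_l$ modulo $1$, so it suffices to prove $(S_j)$ for the new polynomial. Thus we may assume that
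\begin{equation}\label{eq:small}
\alpha_l\lesssim P^{j+1-l}\qquad(l\geq j+1).
\end{equation}
Put $Q_i=Q^{(i)}/i!$. Then
\begin{equation}\label{eq:Qi}
Q_i(x)\lesssim P^{j+1-i}\qquad(i\geq j+1,\ x\ll P).
\end{equation}

\emph{Passing to a bracket polynomial.} Fix $\varepsilon$ and split $I$ into windows. By \eqref{eq:taylor} and Lemma~\ref{lem:disc} with $q=1$, we have $\fl{f(n_0+h)}=\fl{p(h)}$ with $O(N^{1-\eta/2})$ exceptions in total. Put $\theta=\{p(h)\}$. Since $p(h)-f(n_0)\ll PN^{-\varepsilon}$, Taylor's formula and \eqref{eq:Qi} give
$$
Q(\fl{p(h)})=\sum_{i=0}^jQ_i(p(h))(-\theta)^i+Q_{j+1}(f(n_0))(-\theta)^{j+1}+O(N^{-\varepsilon+o(1)}).
$$
Both errors are negligible. So on a family of windows covering a large set, Lemma~\ref{lem:bracket}(b) applies with
$$
M=N^{o(1)},\qquad w_i=Q_i\circ p,\qquad\psi(\theta)=e\big(Q_{j+1}(f(n_0))(-\theta)^{j+1}\big).
$$
By the pigeonhole principle we may assume that the resulting integers $m_1,m_2\lesssim1$ are the same for all of these windows.

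\emph{Locating the coefficients.} Let
$$
g=m_1f+m_2\big(Q_j(f)-Q_j(0)\big)=\sum_{l=1}^{k-j}b_lf^l,
$$
so that
$$
b_1=m_1+m_2(j+1)\alpha_{j+1},\qquad b_l=m_2\binom{j+l}{j}\alpha_{j+l}\quad(l\geq2).
$$
By \eqref{eq:small} we have $b_lP^l\lesssim P$. Since $Q_j'\lesssim1$, the estimate \eqref{eq:taylor} lets us replace $p$ by $f$ in the conclusion of Lemma~\ref{lem:bracket}(b) for $i\leq d+1$. Proposition~\ref{prop:hardy} now gives
$$
b_l\lesssim N^{(d+1)\varepsilon}P^{-l}.
$$
In particular $b_1\to0$, which forces $m_2\neq0$. The integer $q'=k!\,|m_2|\lesssim1$ therefore satisfies $\|q'\alpha_{j+l}\|\lesssim N^{(d+1)\varepsilon}P^{-l}$ for $1\leq l\leq k-j$. As $\varepsilon$ can be arbitrarily small, $(S_j)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Note that $f(N)\leq P$ and $f(N)\sim P$. Let $\eta$ be as in Lemma~\ref{lem:disc}. By Proposition~\ref{prop:ladder} there is $\delta'>0$ such that the average in the theorem is $O(N^{-\delta'})$ whenever $\hgt(Q)\geq N^{\eta/4}$. Since $\hgt(Q)\leq P^k$, this settles that range.

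Now let $\hgt(Q)<N^{\eta/4}$, and let $q$ attain the minimum defining the height. Write $\alpha_l=a_l/q+\beta_l$ with $a_l$ nearest to $q\alpha_l$. Put $\tilde Q(x)=\sum\beta_lx^l$ and $B=\max(1,\max_l|\beta_l|P^l)$. Then $\hgt(Q)=qB$, and $\gcd(q,a_1,\ldots,a_k)=1$ by minimality.

On $[0,P]$ we have $\tilde Q'\ll B/P$. So Lemma~\ref{lem:disc} and partial summation give
$$
\sum_{n\leq N}e\big(Q(\fl{f(n)})\big)=\frac1q\sum_{x=1}^qe\Big(\sum_l\frac{a_lx^l}q\Big)\int_1^Ne\big(\tilde Q(f(t))\big)\,dt+O(qBN^{1-\eta/2}).
$$
The error is $O(N/\hgt(Q))$. By the classical estimates \cite[Theorems 7.1 and 7.3]{Vau}, the normalized complete sum is $O(q^{-1/(2k)})$, and the integral of $e(\tilde Q(x))$ over any subinterval of $[0,P]$ is $O(PB^{-1/k})$.

Let $L=B^{1/(k(c+1))}$. On $[N/L,N]$ the function $1/f'$ is monotone. It is also $\ll t/f(t)\ll L^cN/P$ there, because $f(t)/t^{c+1}$ is eventually decreasing. Substituting $x=f(t)$ on this range and integrating by parts, we get
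$$
\int_1^Ne\big(\tilde Q(f(t))\big)\,dt\ll\frac NL+NL^cB^{-1/k}\ll\frac NL.
$$
The average is therefore $O(\hgt(Q)^{-1/(k(c+1))})$.
\end{proof}

\section{Ranks of tensors and regular families of forms}\label{sec:rank}

Let $m\geq2$ and $[s]=\{1,\ldots,s\}$. A \emph{tensor} is a function $T:I_1\times\cdots\times I_m\to\Q$ with $I_b\subset[s]$. We identify it with a multilinear form in vectors $y_b\in\Q^{I_b}$. Its \emph{partition rank} is the least number of terms needed to write it as a sum of products $AB$, where $A$ and $B$ depend on complementary nonempty sets of the $m$ coordinates. Its \emph{essential rank} is the least partition rank of $T+V$, where $V$ ranges over tensors supported on tuples with a repeated entry. We quote two results.

\begin{Theorem}[{\cite[Theorems 1.4 and 1.7]{Karam}}]\label{thm:karam}
For all $m,\rho$ there are $\rho',\ell$ such that every tensor of order $m$ and essential rank at least $\rho'$ has partition rank at least $\rho$ on some product of $m$ pairwise disjoint sets of size at most $\ell$.
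\end{Theorem}

\begin{Theorem}[{\cite[Theorems 3.4 and 5.2]{LZ}, see also \cite{KLP}}]\label{thm:LZ}
For all $m,n,g$ there is $\rho$ with the following property. Let $T_1,\ldots,T_n$ be tensors of order $m$ whose nontrivial rational combinations all have partition rank at least $\rho$. Then the variety $\mathcal Z$ of those $y=(y_1,\ldots,y_{m-1})$ for which the linear forms $T_1(y,\cdot),\ldots,T_n(y,\cdot)$ are linearly dependent has codimension at least $g$.
\end{Theorem}

Indeed, the first of the two cited theorems shows that every nontrivial combination $T$ over $\overline\Q$ has large partition rank over $\overline\Q$. The second shows that $\{y:T(y,\cdot)=0\}$ then has large codimension. The variety $\mathcal Z$ is the union of an $(n-1)$-dimensional family of such sets.

\begin{Lemma}\label{lem:blocks}
For all $m,n,\rho,v$ there are $\rho',\ell$ with the following property. Let $\mathcal T$ be a space of tensors on $[s]^m$, of dimension at most $n$, whose nonzero elements have essential rank at least $\rho'$. Let $E\subset[s]$ with $|E|\leq v$. Then there are pairwise disjoint sets $I_1,\ldots,I_m\subset[s]\setminus E$ of size at most $\ell$ such that every nonzero element of $\mathcal T$ has partition rank at least $\rho$ on $I_1\times\cdots\times I_m$.
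\end{Lemma}

\begin{proof}
We use induction on $n$; the zero space is trivial. Pick a nonzero $T\in\mathcal T$. Deleting the indices in $E$ lowers its essential rank by at most $mv$. So Theorem~\ref{thm:karam} gives disjoint sets $I'_b\subset[s]\setminus E$ of bounded size on whose product $T$ has partition rank at least $n\rho$.

The elements of $\mathcal T$ with partition rank less than $\rho$ on this product span a subspace $\mathcal T'$. By subadditivity, $T\notin\mathcal T'$. Apply the induction hypothesis to $\mathcal T'$ and $E\cup\bigcup_bI_b'$ to obtain sets $I_b''$, and take $I_b=I_b'\cup I_b''$.
\end{proof}

A \emph{type} is a tuple $\ba=(a_1\geq\cdots\geq a_m)$ of positive integers with sum at most $k$. We call $m$ its \emph{width}. A form $G$ has type $\ba$ if it is a combination of monomials $x_{i_1}^{a_1}\cdots x_{i_m}^{a_m}$ with distinct $i_1,\ldots,i_m$. Let $T_G(i_1,\ldots,i_m)$ be the coefficient of this monomial, and put $T_G=0$ on tuples with a repeated entry.

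The \emph{size} of $G$ is the essential rank of $T_G$ if $m\geq2$, and the number of variables occurring in $G$ if $m=1$. Consider a finite family of integral forms, each having a single type. We call it \emph{$\rho$-regular} if every nontrivial rational combination of members of a common type has size at least $\rho$.

\begin{Lemma}\label{lem:reg}
For all $k,r$ and every function $\rho:\N\to\N$ there is $R_0$ with the following property. Any $r$ nonzero rational forms of degree $k$ in $x_1,\ldots,x_s$ are rational polynomials in the members of a family $\mathcal G$ and in variables $x_i$, $i\in E$, where $R=|\mathcal G|+|E|\leq R_0$ and $\mathcal G$ is $\rho(R)$-regular.
\end{Lemma}

\begin{proof}
Start with $E=\emptyset$, and let $\mathcal G$ consist of the nonzero components of each type of the given forms. Throughout, we rescale forms to make them integral.

Suppose that a nontrivial combination $G$ of members of type $\ba$ has size less than $\rho(R)$. Remove from $\mathcal G$ one member occurring in this combination. If $\ba$ has width $1$, add to $E$ the indices of the variables of $G$. Otherwise, take a shortest decomposition of a tensor $T_G+V$ attaining the essential rank, and substitute $y_b=(x_i^{a_b})_i$. This gives
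$$
G=G'+\sum_{\nu<\rho(R)}A_\nu B_\nu,
$$
where $A_\nu$ and $B_\nu$ are forms of smaller degree than $G$, and $G'$ has the same degree but only monomials of smaller width. Add to $\mathcal G$ the components of each type of $G'$, $A_\nu$ and $B_\nu$. In both cases the removed member is a polynomial in the new data.

Order the types by degree, then by width, and then arbitrarily. Each step lowers the number of members of one type and changes otherwise only the numbers of members of earlier types. So there is no infinite sequence of steps. The new value of $R$ is bounded in terms of the old one. Hence K\"onig's lemma, applied to the possible sequences of these numbers, bounds the final $R$ in terms of $k$, $r$ and the function $\rho$.
\end{proof}

\section{Estimates for exponential sums in many variables}\label{sec:many}

We extend the height to real vectors $\beta=(\beta_1,\ldots,\beta_n)$ whose entries carry degrees $k_j\leq k$, by putting
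$$
\hgt(\beta)=\min_{q\in\N}\max\big(q,\ P^{k_1}\|q\beta_1\|,\ldots,P^{k_n}\|q\beta_n\|\big).
$$
The coefficient of a form carries the degree of that form, and the empty vector has height $1$. The following properties are easily checked from the definition.
\begin{itemize}
\item[(H1)] $\hgt(\beta)\leq\hgt(\beta,\beta')\leq\hgt(\beta)\hgt(\beta')$, and $\hgt(\beta\pm\beta')\ll\hgt(\beta)\hgt(\beta')$.
\item[(H2)] If all degrees are equal and $A$ is a rational matrix with trivial kernel, then $\hgt(A\beta)\gg_A\hgt(\beta)$.
\item[(H3)] The set of $\beta\in(\R/\Z)^n$ with $\hgt(\beta)\leq D$ has measure $\ll D^{n+1}P^{-\sum k_j}$. Hence
$\int_{\hgt(\beta)\geq D}\hgt(\beta)^{-n-2}\,d\beta\ll D^{-1}P^{-\sum k_j}$ for $D\geq1$.
\end{itemize}

In the setting of Theorem~\ref{thm:B}, let $X_i=\fl{f_i(n_i)}$, where the $n_i$ are independent and uniform in $\{1,\ldots,N_i\}$. Then $0\leq X_i\leq P$. By Theorem~\ref{thm:C} there is $\delta=\delta(\mathcal F,k)\in(0,1)$ with
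\begin{equation}\label{eq:W}
|\E\,e(Q(X_i))|\ll\hgt(Q)^{-\delta}\qquad(\deg Q\leq k).
\end{equation}
Put $\tau=\lceil(k+2)/(2\delta)\rceil$. From now on implied constants may depend on $s$ and on the integral forms and tensors under consideration. They never depend on $P$ or on real coefficients. Rank thresholds and exponents do not depend on $s$. For vectors, $|\cdot|$ and $\|\cdot\|$ denote maxima over the coordinates.

\begin{Lemma}\label{lem:pigeon}
Let $L:\R^n\to\R^{n'}$ be linear, and let $\lambda>0$, $q\in\N$, $A'\geq1$ and $A\geq qA'$. The following hold for integer vectors $y$, with constants depending only on $n$ and $n'$.

{\rm(a)} For any $z$, the proportion of $|y|\leq A$ with $\|L(y)-z\|\leq\lambda$ is $\ll$ the proportion of $|y|\leq A'$ with $\|L(qy)\|\leq\lambda$.

{\rm(b)} The proportion of $|y|\leq A$ with $|L(y)|\leq\lambda$ is $\ll$ the proportion of $|y|\leq A'$ with $|L(y)|\leq\lambda A'/A$.
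\end{Lemma}

\begin{proof}
For (a), sort the solutions by the cube of side $qA'$ containing $y$, by the class of $y$ modulo $q$, and by the cube of side $\lambda$ containing $L(y)-z$ modulo $1$. There are $O((A/A')^n)$ classes. Subtract a fixed element of the largest class from all its elements and divide by $q$.

For (b), the symmetric convex body $\mathcal K=\{|y|\leq A,\ |L(y)|\leq\lambda\}$ is covered by $O((A/A')^n)$ translates of $\frac{A'}{2A}\mathcal K$. Take differences within the translate that contains the most integer points.
\end{proof}

Fix a type $\ba$ of width $m\geq2$ and pairwise disjoint nonempty sets $I_1,\ldots,I_m\subset[s]$. For a real multilinear form $T$ on these blocks, let $\pi(T)$ be the proportion of integer points $y=(y_1,\ldots,y_{m-1})$, $|y_b|\leq P^{a_b}$, such that
$$
\|T(y,\cdot)\|\leq P^{-a_m}.
$$
Here $T(y,\cdot)$ is regarded as a vector in $\R^{I_m}$. We will apply Lemma~\ref{lem:pigeon} to one block $y_b$ at a time, with the other blocks fixed.

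\begin{Lemma}\label{lem:decouple}
Let $\Phi$ be a real polynomial of degree at most $k$ whose monomials have width at most $m$. Let $T$ be the tensor of its component of type $\ba$, restricted to $I_1\times\cdots\times I_m$. Fix the variables outside $J=\bigcup_b I_b$ arbitrarily. Then for all real $\xi_i$,
$$
\Big|\E\,e\Big(\Phi(X)+\sum_{i\in J}\xi_iX_i\Big)\Big|^{(2\tau)^m}\ll\pi(T).
$$
\end{Lemma}

\begin{proof}
Let $v(x)=(x,\ldots,x^k)$. A monomial of $\Phi$ which meets all $m$ blocks contains exactly one variable from each block and no other variable. The sum of these monomials is therefore a multilinear form $\Lambda$ in the vectors $(v(X_i))_{i\in I_b}$. Every other term of the phase misses some block. Let $\mathcal B$ be the modulus of the expectation. Applying the Cauchy--Schwarz inequality once for each block gives
$$
\mathcal B^{2^m}\leq\E\,e(\Lambda(Z_1,\ldots,Z_m)),\qquad Z_b=\big(v(X_i)-v(X_i')\big)_{i\in I_b},
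$$
where $X'$ is an independent copy of $X$.

Each $Z_b$ has a nonnegative characteristic function. By H\"older's inequality, the $\tau$-th power of the right side is at most the same expression with $Z_1$ replaced by a sum $Z_1^*$ of $\tau$ independent copies of $Z_1$. By \eqref{eq:W}, (H3) and Fourier inversion, each of the $|I_1|$ independent components of $Z_1^*$ takes every value in $\Z^k$ with probability $O(P^{-k(k+1)/2})$. Its $a$-th coordinate has modulus at most $\tau P^a$.

Let $U_b$ have independent coordinates indexed by $(i,a)\in I_b\times[k]$, where the coordinate $(i,a)$ is the difference of two independent uniform variables on $\{1,\ldots,2\tau P^a\}$. The law of $Z_1^*$ is bounded pointwise by a constant times that of $U_1$. For any fixed value of the first block, the expectation over the other blocks is nonnegative, since $m\geq2$. So we may replace $Z_1^*$ by $U_1$ at the cost of a constant. The vector $U_1$ also has a nonnegative characteristic function, so the argument can be repeated for each block. We get
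$$
\mathcal B^{(2\tau)^m}\ll\E\,e(\Lambda(U_1,\ldots,U_m)).
$$

The characteristic function of the coordinate $(i,a)$ takes values in $[0,1]$ and is $O((1+P^a\|\xi\|)^{-2})$ at $\xi$. Replacing a coordinate by $0$ therefore cannot decrease the expectation. Do this in each block $b$ for all coordinates with $a\neq a_b$, which turns $\Lambda$ into $T$. Averaging over the last block gives
$$
\mathcal B^{(2\tau)^m}\ll\E_y\prod_{i\in I_m}\big(1+P^{a_m}\|T(y,\cdot)_i\|\big)^{-2},
$$
where $y$ may be taken uniform among the integer points with $|y_b|\leq2\tau P^{a_b}$. Divide $(\R/\Z)^{I_m}$ into cubes of side $P^{-a_m}$. By Lemma~\ref{lem:pigeon}(a), the vector $T(y,\cdot)$ lies in any one cube with probability $O(\pi(T))$. The suprema of the product over the cubes have a bounded sum, and the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:multi}
For all $n,K$ there is $\rho=\rho(k,n,K)$ with the following property. Let $T_1,\ldots,T_n$ be integral tensors on $I_1\times\cdots\times I_m$ whose nontrivial rational combinations have partition rank at least $\rho$. Then
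$$
\pi\Big(\sum_j\beta_jT_j\Big)\ll\hgt(\beta)^{-K},
$$
where each $\beta_j$ carries the degree $|\ba|=a_1+\cdots+a_m$.
\end{Lemma}

\begin{proof}
Write $\pi$ for the left side. Let $Z=\hgt(\beta)^{1/(10k^2n)}$, so that $Z\leq P^{1/(10kn)}$. Put $g=\lceil10k^2nK\rceil$ and take $\rho$ and $\mathcal Z$ from Theorem~\ref{thm:LZ}. The proportion of integer points $|y|\leq Z$ lying on $\mathcal Z$ is $O(Z^{-g})$. Suppose, for a contradiction, that $\pi\geq C'Z^{-g}$ with $C'$ a sufficiently large constant. Then $Z$ and $P$ are large.

By Lemma~\ref{lem:pigeon}(a) there is $y\notin\mathcal Z$ with $|y|\leq Z$ and $\|\sum_j\beta_jT_j(y,\cdot)\|\leq1/P$. The matrix with rows $T_j(y,\cdot)$ has entries $O(Z^k)$ and a nonzero $n\times n$ minor. Let $q$ be the absolute value of this minor. By Cramer's rule,
$$
q\beta\equiv\theta\pmod{\Z^n},\qquad q\ll Z^{kn},\qquad|\theta|\ll Z^{kn}/P.
$$

Choose real numbers $A_b\in[Z,P^{a_b}/q]$, for $b<m$, whose product $A$ is maximal subject to $|\theta|A\leq1/Z$. The choice $A_b=Z$ is admissible, so this is possible. Apply Lemma~\ref{lem:pigeon}(a) with modulus $q$ in the first block and with modulus $1$ in the others. We find that a proportion $\gg\pi$ of the points with $|y_b|\leq A_b$ satisfy $\|\sum_j\theta_jT_j(y,\cdot)\|\leq P^{-a_m}$. The vector inside the norm is $O(1/Z)$, so $\|\cdot\|$ may be replaced by $|\cdot|$.

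By Lemma~\ref{lem:pigeon}(b), a proportion $\gg\pi$ of the points $|y|\leq Z$ satisfy
$$
\Big|\sum_j\theta_jT_j(y,\cdot)\Big|\leq P^{-a_m}Z^{m-1}/A.
$$
One of them lies outside $\mathcal Z$, and Cramer's rule gives $|\theta|A\ll Z^{kn}P^{-a_m}$. In particular $|\theta|A<1/Z$. Maximality then forces $A_b=P^{a_b}/q$ for all $b<m$. Hence
$$
|\theta|P^{|\ba|}\ll Z^{kn}q^{m-1}\ll Z^{k^2n}.
$$
Thus $\hgt(\beta)\ll Z^{k^2n}=\hgt(\beta)^{1/10}$, which is impossible for large $Z$.
\end{proof}

\begin{Proposition}\label{prop:regular}
For all $R,K$ there is $\rho=\rho(k,\delta,R,K)$ with the following property. Let $(G_j)$ be a $\rho$-regular family with at most $R$ members and let $|E|\leq R$. Then, conditionally on any values of $X_i$ for $i\in E$,
$$
\Big|\E\,e\Big(\sum_j\beta_jG_j(X)\Big)\Big|\ll\hgt(\beta)^{-K}.
$$
\end{Proposition}

\begin{proof}
Denote the left side by $\mathcal B$. Let $\beta_\ba$ be the part of $\beta$ belonging to type $\ba$, and let $D_m$ be the height of the part belonging to types of width greater than $m$. We claim that for every $K'\geq1$ there is $C(K')$, depending also on $k,\delta,R$, such that
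\begin{equation}\label{eq:claim}
\mathcal B\ll\hgt(\beta_\ba)^{-K'}D_m^{C(K')}
\end{equation}
for every type $\ba$ of width $m$, provided that $\rho$ is large in terms of $k,\delta,R,K'$. We may assume that the number $n$ of members of type $\ba$ is positive.

\emph{Choosing the variables.} If $m\geq2$, use Lemma~\ref{lem:blocks} to choose blocks $I_b$ outside $E$ on which the tensors of these $n$ members satisfy the hypothesis of Lemma~\ref{lem:multi}, with exponent $(2\tau)^mK'$. Let $J$ be their union.

If $m=1$, the $n$ members are diagonal forms. Their coefficient matrix still has rank $n$ after deleting any set of fewer than $\rho$ columns. So we can choose $\lceil K'/\delta\rceil$ disjoint sets of $n$ columns outside $E$, each giving an invertible matrix. Let $J$ be their union.

In both cases $|J|$ is bounded in terms of $k,\delta,R,K'$. Fix all variables outside $J$.

\emph{Expanding the wider terms.} Write $D=D_m$. For members of width greater than $m$ we have $\beta_j\in\theta_j+q^{-1}\Z$, where $q\leq D$ and $|\theta_j|\leq DP^{-\deg G_j}$. As a function of $x\in\Z^J$, their contribution to the exponential is the product of a $q$-periodic function and $e(\sum\theta_jG_j)$.

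The first factor is a combination of $q^{|J|}$ characters $e(b\cdot x/q)$ with coefficients of modulus at most $1$. The second, as a function of $x/P\in[-1,2]^J$, has derivatives $O_\nu(D^\nu)$ of each order $\nu$. Multiply it by a smooth cutoff supported in $(-1,2)^J$ and equal to $1$ on $[0,1]^J$. The product has a Fourier series in $e(w\cdot x/(3P))$, $w\in\Z^J$, with coefficients $\ll(D/(1+|w|))^{2|J|+2}$.

The number $b_i/q+w_i/(3P)$, taken with degree $1$, has height at most $q(1+|w_i|)$. So on $(\Z\cap[0,P])^J$ the contribution of the wider members equals $\sum_\xi\gamma_\xi e(\xi\cdot x)$, where
\begin{equation}\label{eq:fourier}
\sum_\xi|\gamma_\xi|\prod_{i\in J}\hgt(\xi_i)\ll D^{4|J|+2}.
\end{equation}

\emph{Estimating the rest.} Let $\Phi$ be the sum of $\beta_jG_j$ over the members of width at most $m$. If $m\geq2$, Lemmas~\ref{lem:decouple} and~\ref{lem:multi} give $\E\,e(\Phi(X)+\xi\cdot X)\ll\hgt(\beta_\ba)^{-K'}$.

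If $m=1$, then $\Phi=\sum_iQ_i(x_i)$. By independence, \eqref{eq:W} and (H1),
$$
\E\,e(\Phi(X)+\xi\cdot X)\ll\prod_{i\in J}\hgt(Q_i)^{-\delta}\hgt(\xi_i).
$$
By (H1) and (H2), the product of $\hgt(Q_i)$ over each of our sets of columns is $\gg\hgt(\beta_\ba)$. In both cases \eqref{eq:fourier} gives \eqref{eq:claim}.

\emph{Combining the types.} Let $\nu$ be the number of types. Define successively
$$
K_m=\nu K+\nu\sum_{m'<m}C(K_{m'})\qquad(1\leq m\leq k),
$$
where we assume $K\geq1$. Multiply the inequalities \eqref{eq:claim} over all types, using $K'=K_m$ for those of width $m$. By (H1), $D_m$ is at most the product of $\hgt(\beta_\ba)$ over the types of width greater than $m$. Therefore
$$
\mathcal B^\nu\ll\prod_\ba\hgt(\beta_\ba)^{-\nu K}\leq\hgt(\beta)^{-\nu K}.\qedhere
$$
\end{proof}

\begin{Proposition}\label{prop:F}
There is $\rho_0=\rho_0(\mathcal F,k,r)$ such that if $F$ is a system of $r$ integral forms of degree $k\geq2$ with $\rk(F)\geq\rho_0$, then
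$$
|\E\,e(\alpha\cdot F(X))|\ll\hgt(\alpha)^{-r-2}\qquad(\alpha\in\R^r).
$$
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:reg} with the function $\rho(R)=\rho(k,\delta,R,R+r+4)$ from Proposition~\ref{prop:regular}, and let $\rho_0=R_0+1$. Let $G'$ be the vector of members of $\mathcal G$ of degree $k$, and let $G''$ be the vector of the other members. Taking homogeneous parts, we have
$$
F=AG'+\Psi\big(G'',(x_i)_{i\in E}\big),
$$
where $A$ is a rational matrix and every monomial of $\Psi$ has at least two factors. Every rational combination of the components of the second term has Schmidt rank at most $R$. Since $\rk(F)>R$, the transpose $A^{\mathsf T}$ has trivial kernel.

Condition on $X_i$ for $i\in E$. Then $e(\alpha\cdot\Psi)$ is a function of $G''(X)$ of modulus one. The vector $G''(X)$ lies in a box with $O(V)$ integer points, where $V=\prod_jP^{\deg G_j''}$. Fourier inversion on this box and Proposition~\ref{prop:regular} give
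$$
|\E\,e(\alpha\cdot F(X))|\ll V\int\big|\E\,e\big(A^{\mathsf T}\alpha\cdot G'(X)+\beta\cdot G''(X)\big)\big|\,d\beta
\ll V\int\hgt(A^{\mathsf T}\alpha,\beta)^{-R-r-4}\,d\beta.
$$
By (H1) and (H2), the last integrand is $\ll\hgt(\alpha)^{-r-2}\hgt(\beta)^{-R-2}$. Now apply (H3) and average over the conditioning.
\end{proof}

\section{Proving Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Sigma(\alpha)=\E\,e(\alpha\cdot F(X))$. The number of solutions is
$$
N_1\cdots N_s\int_{(\R/\Z)^r}\Sigma(\alpha)\,e(-\alpha\cdot u)\,d\alpha.
$$
Fix $D\geq1$. By Proposition~\ref{prop:F} and (H3), the set where $\hgt(\alpha)>D$ contributes $O(D^{-1}P^{-rk})$ to the integral. For large $P$, its complement is the disjoint union of the boxes
$$
\alpha=\frac aq+\frac\theta{P^k},\qquad q\leq D,\quad\gcd(a,q)=1,\quad|\theta|\leq D/q.
$$

Fix $q$, $a$ and $\theta$. By Lemma~\ref{lem:disc}, the pair $(X_i\bmod q,\ n_i/N_i)$ tends in distribution to the uniform measure on $\Z/q\Z\times[0,1]$. By Lemma~\ref{lem:index}(a) and monotonicity, $X_i/P=(n_i/N_i)^{c_i}+o(1)$ uniformly. Hence
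$$
\Sigma(a/q+\theta P^{-k})\to S(q,a)I(\theta)\qquad(P\to\infty).
$$
For large $P$ the height of $a/q+\theta P^{-k}$ equals $q\max(1,|\theta|)$. Passing to the limit in Proposition~\ref{prop:F} gives
$$
S(q,a)I(\theta)\ll\big(q\max(1,|\theta|)\big)^{-r-2}.
$$
Taking $\theta=0$, and then $q=1$, shows that $\mathfrak S$ and $\mathfrak J$ converge absolutely.

Apply bounded convergence on each box, and then let $D\to\infty$. This gives the asymptotic formula. It is uniform in $u$, because $u$ enters only through a factor of modulus one.

The series $\mathfrak S(u)$ is the usual singular series. Being absolutely convergent, it is the product of the $p$-adic densities, and it is positive by Hensel's lemma when nonsingular $p$-adic solutions exist for all $p$ (see \cite{Birch}).

By Fourier inversion, $\mathfrak J$ is the continuous density of $F(Y)$, where $Y=(x_1^{c_1},\ldots,x_s^{c_s})$ and $x$ is uniform in $[0,1]^s$. The density of $Y$ is bounded below on $(0,1)^s$. If $F=z$ has a nonsingular solution there, the implicit function theorem shows that $|F(Y)-z|\leq\varepsilon$ has probability $\gg\varepsilon^r$ for small $\varepsilon$. Thus $\mathfrak J(z)>0$.
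\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $F=\sum_{i\leq\rho}A_iB_i$, then $F$ is singular at every common complex zero of the $A_i$ and $B_i$. So a nonsingular form has rank at least $s/2$. Apply Theorem~\ref{thm:B} with $f_i(t)=t^c$, $u=0$ and $P=\lceil N^c\rceil$, for which $N_i=N$. This gives the formula with $C_F=\mathfrak S(0)\mathfrak J(0)$.

If $s$ is large in terms of $k$, then $F$ has a nonzero zero in $\Z_p^s$ for every $p$, by Brauer's theorem \cite{Brauer}. A zero in $(0,\infty)^s$ can be rescaled to lie in $(0,1)^s$. All these zeros are nonsingular, so $C_F>0$.
\end{proof}

\section{Some open questions}\label{sec:open}

\paragraph{8.1.} The regularization in Lemma~\ref{lem:reg} makes the number of variables very large. Birch's bound suggests that far fewer should be enough.

\begin{Question}
Does Theorem~\ref{thm:A} hold with $s_0(c,k)\leq(2c)^{Ck}$ for an absolute constant $C$?
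\end{Question}

\paragraph{8.2.} Section~\ref{sec:many} uses only the independence of the variables and the estimate \eqref{eq:W}. It would be of interest to restrict the arguments $n_i$ as well.

\begin{Question}
Under the hypotheses of Theorem~\ref{thm:A}, if $F$ has a zero in $(0,\infty)^s$, does it have a zero $(\fl{p_1^c},\ldots,\fl{p_s^c})$ with all $p_i$ prime?
\end{Question}

\paragraph{8.3.} Condition (B) provides the power saving in Theorem~\ref{thm:C}. By Boshernitzan's criterion \cite{Bosh}, much less is needed for $\fl{f(n)}$ to be equidistributed in residue classes.

\begin{Question}
Does Theorem~\ref{thm:B} remain true if {\rm(B)} is weakened to the requirement that $|f(t)-\lambda p(t)|\succ\log t$ for all $\lambda\in\R$ and $p\in\Z[t]$?
\end{Question}

\end{document}
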